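\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WL}{WL}

\begin{document}

\title[Dirichlet characters and the WL-dimension of circulants]{Dirichlet characters and the Weisfeiler-Leman dimension of circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Ponomarenko showed that the Weisfeiler-Leman dimension of a circulant graph of order $n$, taken with respect to the class of circulant graphs, does not exceed $\Omega(n)+3$, where $\Omega(n)$ counts the prime factors of~$n$ with multiplicity. We give a short proof, which also lowers the bound to $\Omega(n)+1$. The structure theory of circulant schemes is not used. Instead, it is proved directly that every Schur ring over a cyclic group is spanned by primitive Dirichlet characters of sections of that group.
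\end{abstract}

\maketitle

\section{Introduction}

The algorithm of Weisfeiler and Leman \cite{WL} tries to tell two graphs apart by repeatedly refining a coloring of the pairs of vertices. Its $m$-dimensional version does the same with $m$-tuples, and two graphs that this version fails to tell apart are called \emph{$\WL_m$-equivalent}. No fixed $m$ gives an isomorphism test for all graphs~\cite{CFI}. One therefore studies the \emph{$\WL$-dimension} of a graph $X$ with respect to a class $\mathfrak K$, that is, the least $m\ge1$ for which all graphs of $\mathfrak K$ that are $\WL_m$-equivalent to $X$ are isomorphic to~$X$, see \cite{Grohe,WP}. Graphs in this paper may be directed.

We are concerned with circulant graphs, the Cayley graphs of finite cyclic groups. If the order $n$ is a prime power, their $\WL$-dimension is at most $3$, even with respect to the class of all graphs \cite{Pon}. On the other hand, for infinitely many $n$ it can be as large as $c\sqrt{\log n}$ with a constant $c>0$ \cite{WRP}. For the dimension with respect to the circulant graphs, Wu and Ponomarenko \cite{WP} obtained the upper bound $\Omega(n)+3$, where $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. Our goal is an elementary proof of their theorem, and it comes with a slightly better constant.

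\begin{theorem}\label{main}
With respect to the class of all circulant graphs, every circulant graph of order $n$ has $\WL$-dimension at most $\Omega(n)+1$.
\end{theorem}

Equality occurs for every prime $n\ge 11$. Indeed, the circulant graphs with connection sets $\{\pm1,\pm2\}$ and $\{\pm1,\pm3\}$ are $4$-regular, hence $\WL_1$-equivalent, and only the first contains a triangle. As in \cite{WP}, nothing is claimed about comparing a circulant graph with a non-circulant one.

Let us compare the two proofs. The argument in \cite{WP} uses Muzychuk's theorem on algebraic isomorphisms \cite{Muz94} and passes through a chain of singular extensions to a quasinormal scheme. That case is then settled by the characterization of normal circulant schemes \cite{EP03} and the theory of coset closure \cite{EP16,EP17}. Behind these tools stands the Leung-Man classification of Schur rings (S-rings) over cyclic groups \cite{LM96,LM98}. None of these results is needed below. We quote only the description of $\WL_m$-equivalence by counting logic and two textbook facts on Dirichlet characters.

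The main idea is to change the basis. We regard an S-ring as a space of functions and show that it is spanned by primitive Dirichlet characters placed on sections $U/L$ of the group (Theorem~\ref{span}). An algebraic isomorphism can only multiply such a function by a scalar. Now fix zero and one element of each prime power order in the first graph, and look at the corresponding vertices of the second graph. On every section that carries a character from the S-ring, this correspondence is multiplication by a single unit, and that unit accounts for the scalar (Lemma~\ref{local}). Expanding each vertex in the fixed elements, as in a mixed radix number system, then gives an explicit isomorphism.

Several ingredients are borrowed. The fixed elements form the base tuple of \cite{WP}, and the plan of reading off one multiplier for each section from its image also comes from that paper. The isomorphism we construct is a generalized multiplier of the kind used by Muzychuk \cite{Muz04}. Taking powers modulo a prime is the method of Schur and Wielandt \cite[Chapter~IV]{Wie}. Finally, the results of Section~\ref{sec:char} carry information of the same kind as the Leung-Man classification, and for rational S-rings Theorem~\ref{span} is due to Muzychuk \cite{Muz93}. What we add there is the formulation through Dirichlet characters and the short proof that it allows.

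Sections~\ref{sec:rings} and~\ref{sec:wl} contain standard material on S-rings and $\WL_m$-equivalence. The two steps described above occupy Sections~\ref{sec:char} and~\ref{sec:base}, and they are combined in Section~\ref{sec:proof}.

\section{Circulant S-rings}\label{sec:rings}

\subsection{Notation}
Throughout, $G$ is the additive group of the ring $\Z_n$, and $\Z_n^*$ is the group of units. For a prime $p$, we write $G=G_p\oplus G_{p'}$, where $G_p$ is the Sylow $p$-subgroup. The projection of an element to $G_p$ is its \emph{$p$-component}. For $H\le G$, we put $H^\perp=\{t\in G:\ tH=0\}$; this is the subgroup of order $n/|H|$.

All functions are complex valued, and $\one_T$ is the indicator of a set $T$. A \emph{section} of $G$ is a quotient $U/L$ with $L\le U\le G$. Functions on $U/L$ are identified with the functions on $G$ that vanish outside $U$ and are constant on the cosets of $L$. The support of a function $a$ is denoted by $\supp(a)$, and its group of periods by $\rad(a)$. Besides the pointwise product $ab$, we use the convolution and the Fourier transform,
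$$
(a*b)(x)=\sum_{y\in G}a(y)b(x-y),\qquad
\wh a(t)=\sum_{x\in G}a(x)\zeta^{tx},
$$
where $\zeta=\exp(2\pi i/n)$. The Fourier transform interchanges the two products up to constant factors and takes $\one_H$ to $|H|\one_{H^\perp}$. Moreover, $\rad(a)=\grp{\supp(\wh a)}^\perp$.

Let $T\subseteq G$ and let $q$ be a power of a prime $p$. Raising to the $q$th power is additive in a commutative ring of characteristic $p$. Hence the value at $y$ of the $q$th convolution power of $\one_T$ is congruent modulo $p$ to the number of $x\in T$ with $qx=y$. We denote by $T^{[q]}$ the set of all $y$ for which this number is not divisible by~$p$.

\subsection{S-rings}
An \emph{S-ring} over $G$ is a linear space $\cA$ of functions on $G$ that contains $\one_{\{0\}}$ and $\one_G$ and is closed under both products.\footnote{It is customary to require also invariance under $x\mapsto -x$. This follows from Lemma~\ref{schur}(2).} A set $T$ with $\one_T\in\cA$ is called an \emph{$\cA$-set}, and an \emph{$\cA$-group} if it is a subgroup. Intersections of $\cA$-sets are $\cA$-sets.

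By polynomial interpolation, $F\circ a\in\cA$ for every $a\in\cA$ and every map $F:\C\to\C$. Thus the support and the level sets of $a$ are $\cA$-sets, and the indicators of $\cA$-sets span $\cA$. For the same reason, if $T$ is an $\cA$-set, then so are $T^{[q]}$ and $\grp T$. (The latter is the support of the $n$th convolution power of $\one_{\{0\}}+\one_T$.)

The space $\wh\cA=\{\wh a:\ a\in\cA\}$ is again an S-ring, and $H$ is an $\cA$-group if and only if $H^\perp$ is an $\wh\cA$-group. It follows that $\rad(a)$ is an $\cA$-group for all $a\in\cA$. If $L\le U$ are $\cA$-groups, then the functions on $U/L$ that belong to $\cA$ form an S-ring $\cA_{U/L}$ over the cyclic group $U/L$.

\subsection{Algebraic isomorphisms}
An \emph{algebraic isomorphism} of S-rings $\cA$ and $\cA'$ over $G$ is a linear bijection $\varphi:\cA\to\cA'$ preserving both products. It fixes $\one_G$ and commutes with the operations $a\mapsto F\circ a$, again by interpolation. So it takes the indicator of an $\cA$-set $T$ to the indicator of an $\cA'$-set $T^\varphi$, and $(T^{[q]})^\varphi=(T^\varphi)^{[q]}$. From $\one_T*\one_G=|T|\one_G$, we get $|T^\varphi|=|T|$.

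For $k\in\Z_n^*$, put $a^{(k)}(x)=a(kx)$. The second statement below is Schur's theorem on multipliers.

\begin{lemma}\label{schur}
Let $\varphi:\cA\to\cA'$ be an algebraic isomorphism (for example, the identity). Then
\begin{enumerate}
\item[(1)] $\varphi(\one_H)=\one_H$ for every $\cA$-group $H$,
\item[(2)] $a^{(k)}\in\cA$ and $\varphi(a^{(k)})=\varphi(a)^{(k)}$ for all $a\in\cA$ and $k\in\Z_n^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\varphi$ to $\one_H*\one_H=|H|\one_H$ shows that $H^\varphi$ is closed under addition. It is therefore a subgroup of order $|H|$, and so equals $H$. If $q$ is a prime not dividing~$n$, then $T^{[q]}=qT$. This gives (2) for $a=\one_T$ and $k=q^{-1}$. Such functions span $\cA$, and such units generate $\Z_n^*$.
\end{proof}

\subsection{Dirichlet characters}
A \emph{Dirichlet character} modulo $f$ is a character $\omega$ of $\Z_f^*$, extended by zero to $\Z_f$. It is \emph{primitive} if, for every divisor $d<f$ of $f$, it is nontrivial on the units congruent to $1$ modulo $d$. The constant $1$ on $\Z_1$ is primitive. The following facts can be found in \cite[Sections~9.1 and~9.2]{MV}.
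\begin{enumerate}
\item[(D1)] Every character $\psi$ of $\Z_n^*$ is induced by a unique primitive character modulo a divisor $f$ of $n$, the \emph{conductor} of $\psi$. For $d\mid n$, the character $\psi$ is trivial on the units congruent to $1$ modulo $d$ if and only if $f\mid d$.
\item[(D2)] If $\omega$ is primitive modulo $f$, then its Fourier transform on $\Z_f$ equals $\tau\overline\omega$, where $\tau$ is a constant (the Gauss sum) with $|\tau|=\sqrt f$.
\end{enumerate}

Call a function $a$ on $G$ \emph{$\psi$-homogeneous} if $a^{(k)}=\psi(k)a$ for all $k\in\Z_n^*$. The elements of order $d$ form one orbit of $\Z_n^*$, and their stabilizer consists of the units congruent to $1$ modulo $d$. Hence (D1) has the following consequence.
\begin{enumerate}
\item[(D3)] On the elements of order $d$, a $\psi$-homogeneous function is determined by any one of its values, and it vanishes there unless $f\mid d$.
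\end{enumerate}

\begin{lemma}\label{kernel}
Let $\omega$ be a primitive character modulo $f$, and let $q\ge1$ be a power of a prime $p$ with $q\mid f$. Assume that $p$ is odd, or $q=2$, or $4q\mid f$. Then the group
$$
\{k\in\Z_f^*:\ k\equiv1\ (\mathrm{mod}\ f/q),\ \omega(k)=1\}
$$
has order prime to $p$.
\end{lemma}
\begin{proof}
Under each of the three assumptions, the units congruent to $1$ modulo $f/q$ form a cyclic group. If its order is divisible by $p$, then $p^2\mid f$, and its only subgroup of order $p$ consists of the units congruent to $1$ modulo $f/p$. By primitivity, $\omega$ is nontrivial on this subgroup.
\end{proof}

\section{The WL-equivalence of circulant graphs}\label{sec:wl}

Let $\mathsf C^k$ be first-order logic with counting quantifiers and $k$ variables, which may be requantified. For $m\ge2$, two graphs are $\WL_m$-equivalent if and only if they satisfy the same sentences of $\mathsf C^{m+1}$, see \cite[Section~5]{CFI} or \cite[Chapter~3]{Grohe}. We use this only in the next lemma. For $S\subseteq G$, the graph $\cay(G,S)$ has vertex set $G$ and arcs $(u,v)$ with $v-u\in S$.

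\begin{lemma}\label{wl}
Let $m\ge2$, and let $X=\cay(G,S)$ and $X'=\cay(G,S')$ be $\WL_m$-equivalent. Then there is an algebraic isomorphism $\varphi:\cA\to\cA'$ of S-rings over $G$ such that $\one_S\in\cA$, $\varphi(\one_S)=\one_{S'}$, and the following holds. Given $g_1,\ldots,g_{m-1}\in G$, one can find $g'_1,\ldots,g'_{m-1}\in G$ so that for each $z\in G$ there is $z'\in G$ with
\begin{equation}\label{match}
a(g_i)=a'(g'_i),\qquad a(z)=a'(z'),\qquad a(z-g_i)=a'(z'-g'_i)
\end{equation}
for all $i$ and all $a\in\cA$, where $a'=\varphi(a)$.
\end{lemma}
\begin{proof}
Define the color of a pair of vertices of $X$ or of $X'$ to be the set of $\mathsf C^3$-formulas that it satisfies. Only finitely many colors occur, so each of them is defined in both graphs by one $\mathsf C^3$-formula. Since $m+1\ge3$, the same colors occur in $X$ and in $X'$. Translations are automorphisms, so we may denote the color of $(u,v)$ by $c(v-u)$ in $X$ and by $c'(v-u)$ in $X'$.

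The color of $(u,v)$ tells us whether $u=v$, whether $(u,v)$ is an arc, and for how many $w$ the pairs $(u,w)$ and $(w,v)$ have two prescribed colors. Therefore, as $F$ runs over the complex functions on the set of colors, the functions $F\circ c$ and $F\circ c'$ form S-rings $\cA$ and $\cA'$, and $\varphi:F\circ c\mapsto F\circ c'$ is an algebraic isomorphism taking $\one_S$ to~$\one_{S'}$.

Let $\gamma_g$ be a formula defining the color $c(g)$, and put $g_0=0$. The sentence
$$
\exists x_0\ldots\exists x_{m-1}\Bigl(\,\bigwedge_{i=1}^{m-1}\gamma_{g_i}(x_0,x_i)\ \wedge\
\bigwedge_{z\in G}\exists x_m\bigwedge_{i=0}^{m-1}\gamma_{z-g_i}(x_i,x_m)\Bigr)
$$
belongs to $\mathsf C^{m+1}$, because the third variable of each $\gamma_g$ can be taken among $x_0,\ldots,x_m$. It is true in $X$, with $x_i=g_i$, and hence in $X'$. After a translation, its witnesses in $X'$ are $0,g'_1,\ldots,g'_{m-1}$, and these elements are as required.
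\end{proof}

\section{Section characters}\label{sec:char}

Let $U/L$ be a section of $G$ of order $f$. Choose an epimorphism $\theta:U\to\Z_f$ with kernel $L$ and a primitive character $\omega$ modulo $f$. The function
\begin{equation}\label{char}
e(x)=\begin{cases}\omega(\theta(x))&\text{if }x\in U,\\ 0&\text{otherwise}\end{cases}
\end{equation}
is called a \emph{section character} on $U/L$. For $f=1$, it is just $\one_U$. We have $\grp{\supp(e)}=U$. We also have $\rad(e)=L$, since $\omega$ has no nonzero period by (D2). Thus if $e$ belongs to an S-ring $\cA$, then $U$ and $L$ are $\cA$-groups.

\subsection{Spanning theorem}
The following statement takes the place of the classification of circulant S-rings.

\begin{theorem}\label{span}
Every S-ring $\cA$ over $G$ is spanned by the section characters that it contains.
\end{theorem}
\begin{proof}
We use induction on $n$. By Lemma~\ref{schur}(2), the abelian group $\Z_n^*$ acts linearly on $\cA$, so $\cA$ is spanned by homogeneous functions. Let $a\in\cA$ be $\psi$-homogeneous, where $\psi$ is induced by the primitive character $\omega$ modulo $f$.

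\medskip
\emph{Case 1: some prime $p$ divides $n$ but not $f$.} Then $a$ is invariant under the group $K$ of units congruent to $1$ modulo $|G_{p'}|$. Passing to the level sets of $a$, we see that it suffices to treat $\one_T$, where $T$ is a $K$-invariant $\cA$-set.

Let $P\le G$ be the subgroup of order $p$. If the $p$-component of $x$ has order at least~$p^2$, then $x+P$ lies in one $K$-orbit, so $\one_T$ is constant on it. Every other coset of $P$ has the form $y+P$ with $y\in G_{p'}$, and it consists of $y$ and one further $K$-orbit. Put
$$
b(y)=\one_T(y)-\one_T(y+n/p)\quad\text{for }y\in G_{p'},
$$
and let $b$ vanish outside $G_{p'}$. Then $\one_T-b$ is constant on all cosets of $P$.

The cosets of $P$ that meet $T$ without being contained in it are exactly the cosets $y+P$ with $b(y)\ne0$. Hence $T^{[p]}=p\cdot\supp(b)$. On $G_{p'}$, multiplication by $p$ agrees with multiplication by a unit of $\Z_n$. So $\supp(b)$ is an $\cA$-set by Lemma~\ref{schur}(2), and
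$$
b=(2\cdot\one_T-\one_G)\,\one_{\supp(b)}\in\cA.
$$
Thus $b\in\cA_{H/0}$ and $\one_T-b\in\cA_{G/M}$, where $H=\grp{\supp(b)}\le G_{p'}$ and $M=\rad(\one_T-b)\ge P$. Both sections have order less than $n$, and their section characters are section characters of $G$. The induction hypothesis applies to $b$ and to $\one_T-b$, which finishes this case.

\medskip
\emph{Case 2: every prime divisor of $n$ divides $f$.} For each subgroup $U$ of order divisible by $f$, let $e_U$ be a section character on $U/fU$ defined by $\omega$. It is $\psi$-homogeneous, and in the present case its support is the set of generators of $U$. By (D3),
$$
a=\sum_{U\in\mathcal U}\alpha_Ue_U
$$
for some set $\mathcal U$ of such subgroups and some nonzero $\alpha_U$. We show that $e_U\in\cA$ for all $U\in\mathcal U$. Dividing each nonzero value of $a$ by its modulus keeps $a$ in $\cA$ and does not change $\mathcal U$. So we may assume that $|\alpha_U|=1$ for all $U\in\mathcal U$.

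Put $L=fU$. Since $e_U$ is constant on the cosets of $L$, we have $\wh{e_U}(t)=0$ unless $tL=0$. If $tL=0$, then $x\mapsto\zeta^{tx}$ is an additive character of $U/L$. By (D2), the number $|\wh{e_U}(t)|$ equals $|L|\sqrt f$ when this character is faithful, and is zero otherwise. Faithfulness means that $\grp t^\perp\cap U=L$. Since $L_p<U_p$ for every prime $p\mid n$ and the subgroups of $G_p$ form a chain, this is equivalent to $\grp t^\perp=L$.

Distinct $U$ give distinct $L$, so the functions $\wh{e_U}$ have disjoint supports. On the support of $\wh{e_U}$, where $U\in\mathcal U$, the function $|\wh a|$ takes the value $|U|/\sqrt f$, and these values are pairwise distinct. Thus this support is a level set of $|\wh a|$, and hence an $\wh\cA$-set. Multiplying $\wh a$ by its indicator gives $\alpha_U\wh{e_U}\in\wh\cA$, that is, $e_U\in\cA$.
\end{proof}

\subsection{Intermediate subgroups}
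A section character forces an S-ring to contain the indicators of all subgroups of its section.

\begin{lemma}\label{dense}
If an S-ring $\cA$ contains a section character on $U/L$, then every subgroup $H$ with $L\le H\le U$ is an $\cA$-group.
\end{lemma}
\begin{proof}
Replacing $\cA$ by $\cA_{U/L}$, we may assume that $\cA$ contains a primitive character $\omega$ modulo $n$. Then $T=\{x:\ \omega(x)=1\}$ is an $\cA$-set. Let $d$ be the index of $H$ in $G$. The group $H=dG$ is the intersection of the groups $qG$, where $q$ runs over the maximal prime power divisors of $d$.

First assume that $4\nmid d$ or that $4$ divides $|H|$. Then each such $q$ satisfies the hypothesis of Lemma~\ref{kernel} with $f=n$. By that lemma, the number of $x\in T$ with $qx=q$ is prime to $q$. Hence $q\in T^{[q]}\subseteq qG$, and $qG=\grp{T^{[q]}}$ is an $\cA$-group. Therefore $H$ is an $\cA$-group too.

In the remaining case, $4$ divides $d=|H^\perp|$. By (D2), the S-ring $\wh\cA$ contains the primitive character $\overline\omega$. The previous paragraph shows that $H^\perp$ is an $\wh\cA$-group, and so $H$ is an $\cA$-group.
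\end{proof}

\section{Base tuples and multipliers}\label{sec:base}

Let $n>1$, and let $Q$ be the set of prime powers $q>1$ dividing $n$. Then $|Q|=\Omega(n)$. For $q\in Q$, the element $g_q=n/q$ of $G$ has order $q$.

Throughout this section, $\cay(G,S)$ and $\cay(G,S')$ are $\WL_m$-equivalent graphs, where $m=\Omega(n)+1$. We apply Lemma~\ref{wl} to the $m-1$ elements $g_q$, and fix the resulting algebraic isomorphism $\varphi:\cA\to\cA'$ and elements $g'_q$. The order of $g'_q$ need not be $q$, and we correct this as follows. If $q$ is a power of the prime $p$, let $h_q$ be the $p$-component of $g'_q$ when this component has order $q$, and let $h_q=g_q$ otherwise. In either case, $h_q$ has order $q$.

\begin{lemma}\label{local}
Let $e\in\cA$ be a section character on $U/L$, and let $e'=\varphi(e)$. Then $e'$ is a scalar multiple of $e$, and there is $\mu\in\Z_n^*$ such that
\begin{enumerate}
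\item[(1)] $e'(\mu x)=e(x)$ for all $x\in G$,
\item[(2)] $h_q\equiv\mu g_q\pmod L$ for all $q\in Q$ dividing $|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$, $\theta$, and $\omega$ be as in \eqref{char}, and recall that every unit of $\Z_f$ lifts to a unit of $\Z_n$. By Lemma~\ref{schur}, the identities
$$
e\,\one_U=e,\qquad e*\one_L=|L|\,e,\qquad e^{(k)}=\omega(k)\,e\quad(k\in\Z_n^*)
$$
hold also for $e'$. So $e'$ is an $\omega$-homogeneous function on $U/L\cong\Z_f$. By (D3), we have $e'=\lambda e$ for some $\lambda\in\C$.

Let $z$ be the sum of the $g_q$ over the maximal prime power divisors $q$ of $|U|$. Then $z$ generates $U$. Take $z'$ as in \eqref{match}. Since $\lambda e(z')=e(z)\ne0$, the element $z'$ lies in $U$ and generates it modulo $L$. Hence $z'\equiv\mu z\pmod L$ for some $\mu\in\Z_n^*$, and $\lambda\omega(\mu)=1$. This proves (1).

To prove (2), let $q\in Q$ be a power of $p$ dividing $|U|$. We may assume that $q$ does not divide $|L|$, for otherwise both $g_q$ and $h_q$ lie in $L$. By Lemmas~\ref{dense} and~\ref{schur}(1), equalities \eqref{match} hold with $a=a'=\one_H$ whenever $L\le H\le U$. In particular, $g'_q\in U$, and we can define three elements of $\Z_f$:
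$$
w=\theta(z),\qquad x=\theta(g_q),\qquad y=\theta(\mu^{-1}g'_q).
$$
Here $w$ is a unit and $w-y=\theta(\mu^{-1}(z'-g'_q))$. From \eqref{match} for the functions $\one_H$ and $e$, together with statement (1), we obtain:
\begin{enumerate}
\item[(a)] $x$ and $y$ have the same order $r>1$, which is a power of $p$,
\item[(b)] $w-x$ and $w-y$ have the same order,
\item[(c)] $\omega(w-x)=\omega(w-y)$.
\end{enumerate}

We claim that $x=y$. Suppose first that $pq$ does not divide $|U|$. Then $g_q$ is the $p$-component of $z$, so the order of $w-x$ is prime to $p$. By (a) and (b), each of $x$ and $y$ is the $p$-component of $w$, and the claim follows.

Now suppose that $pq$ divides $|U|$. Then $pr\mid f$, so every prime divisor of $f$ divides $f/r$. Since $x$ and $y$ are multiples of $f/r$, both $w-x$ and $w-y$ are units. Let $s$ be the order of $x-y$. Then $s\mid r$. If $p=2$, then even $2s\mid r$, because $x$ and $y$ generate the same cyclic $2$-group; in that case $4s\mid f$. By (c), the unit
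$$
k=\frac{w-y}{w-x}=1+\frac{x-y}{w-x}
$$
satisfies $\omega(k)=1$, and it is congruent to $1$ modulo $f/s$. The units congruent to $1$ modulo $f/s$ form a group of order $s$, which is a $p$-group. Thus $k=1$ by Lemma~\ref{kernel}, and the claim is proved.

The claim says that $g'_q\equiv\mu g_q\pmod L$. So the $p$-component of $g'_q$ is $\mu g_q+l$ for some $l\in L_p$. As $|L_p|<q$, this component has order $q$. It is therefore equal to $h_q$, which proves (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The case $n=1$ is trivial. Let $n>1$ and $m=\Omega(n)+1$. Let $X$ be a circulant graph of order $n$, and $X'$ a circulant graph $\WL_m$-equivalent to it. Then $X'$ also has order~$n$. We may therefore write $X=\cay(G,S)$ and $X'=\cay(G,S')$, and use the notation of Section~\ref{sec:base}.

For $q\in Q$, denote by $p(q)$ the prime dividing $q$. Let $d_q$, $q\in Q$, be integers with $|d_q|<p(q)$. If $d_q\ne0$, then both $d_qg_q$ and $d_qh_q$ have order $q$. Hence each of the sums $\sum d_qg_q$ and $\sum d_qh_q$ has order equal to the least common multiple of those $q$ for which $d_q\ne0$. For every $U\le G$, it follows that
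\begin{equation}\label{digits}
\sum_{q\in Q}d_qg_q\in U\ \Leftrightarrow\
d_q=0\text{ for all }q\text{ not dividing }|U|\ \Leftrightarrow\
\sum_{q\in Q}d_qh_q\in U.
\end{equation}
Since $\prod_{q\in Q}p(q)=n$, the case $U=0$ shows that the rule
$$
\sigma:\ \sum_{q\in Q}u_qg_q\ \mapsto\ \sum_{q\in Q}u_qh_q,\qquad 0\le u_q<p(q),
$$
defines a bijection $\sigma:G\to G$. Let us verify that
\begin{equation}\label{iso}
\varphi(a)\bigl(\sigma(v)-\sigma(u)\bigr)=a(v-u)\qquad\text{for all }a\in\cA\text{ and }u,v\in G.
\end{equation}

By Theorem~\ref{span}, we may assume that $a$ is a section character, say on $U/L$. Put $d_q=v_q-u_q$, so that
$$
v-u=\sum_{q\in Q}d_qg_q\qquad\text{and}\qquad\sigma(v)-\sigma(u)=\sum_{q\in Q}d_qh_q.
$$
Recall that $\varphi(a)$ is a multiple of $a$ by Lemma~\ref{local}. If $v-u\notin U$, then both sides of \eqref{iso} vanish by \eqref{digits}. If $v-u\in U$, then only divisors $q$ of $|U|$ contribute to the two sums. In this case Lemma~\ref{local}(2) yields
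$$
\sigma(v)-\sigma(u)\equiv\mu(v-u)\pmod L,
$$
and \eqref{iso} follows from Lemma~\ref{local}(1).

For $a=\one_S$, formula \eqref{iso} says that $v-u\in S$ if and only if $\sigma(v)-\sigma(u)\in S'$. Thus $\sigma$ is an isomorphism from $X$ to $X'$.\qed

\begin{remark}
If $n$ is square-free, then $\sigma$ is an automorphism of the group $G$. Since isomorphic graphs are $\WL_m$-equivalent, the argument also reproves Muzychuk's theorem \cite{Muz95} that \'Ad\'am's conjecture holds for square-free $n$.
\end{remark}

\end{document}
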